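\documentclass[12pt]{article}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Range}{\operatorname{Range}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}

\begin{document}

\title{\bf On the instability index of a fourth order operator and its
Fourier truncation: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Burchard and Chugunova showed that a periodic fourth order operator of
the type that arises in coating and rimming flows has as many unstable
eigenvalues as its Fourier truncation, once the cutoff exceeds a
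threshold determined by the solution of Lyapunov's equation. We give a
short proof of this theorem, with a smaller threshold. One off-diagonal
block of the operator is switched off continuously. Lyapunov's equation
keeps the eigenvalues off the imaginary axis during this deformation, and
the index of the resulting triangular operator can be read off from its
diagonal.
\end{abstract}

\section{Introduction}

The {\em instability index} $\kappa(A)$ of an operator with discrete
spectrum is the total algebraic multiplicity of its eigenvalues with
positive real part. For the linearization of an evolution equation, it
measures in how many directions a steady state is unstable. In practice
one replaces $A$ by a finite matrix, and needs to know how large that
matrix must be for the count to come out right.

Burchard and Chugunova~\cite{BC} studied this question for
\begin{equation}\label{eq:A}
A[h]=-h''''-\bigl(a(x)h\bigr)''+\bigl(b(x)h\bigr)'-c(x)h
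\end{equation}
on $2\pi$-periodic functions, with smooth real periodic coefficients.
Operators of this form govern small disturbances of a liquid film on a
rotating cylinder~\cite{BKO}. Suppose that $A$ and $-A^*$ have disjoint
spectra, let $U$ solve $A^*U+UA=I$, and let $P_N$ be the orthogonal
projection onto the span of $\{e^{ipx}:|p|<N\}$. Set
\begin{equation}\label{eq:S}
S=\|a\|_{H^1}+\|b\|_{H^1}+\|c-1\|_{H^1}\,,\qquad M=0.52\,S\,.
\end{equation}
Their main theorem~\cite[Proposition 7.4]{BC} states that
\begin{equation}\label{eq:main}
\kappa(A)=\kappa(P_NAP_N)
\end{equation}
whenever
\begin{equation}\label{eq:old}
N^2>M\bigl(1+\sqrt{1+M}\bigr)\,\tn{U}\,.
\end{equation}
Here $\tn{\cdot}$ is a weighted matrix norm, recalled in
Section~\ref{sec:norms}. Their proof passes through the identities
$\kappa(A)=\kappa(U)=\kappa(P_NUP_N)=\kappa(P_NAP_N)$. It uses the
inertia theorems of Belonosov and Taussky, an addition rule for indices
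in Pontryagin spaces, a tail estimate for $U$, and bounds on the inverse
of $P_NUP_N$ and on a Schur complement.

In Proposition~\ref{prop:main} we obtain Eq.~(\ref{eq:main}) without any
of these tools, under the condition
\begin{equation}\label{eq:new}
N^2>S\,\tn{U}\,.
\end{equation}
Since $M(1+\sqrt{1+M})\ge 2M\ge S$, Eq.~(\ref{eq:old}) implies
Eq.~(\ref{eq:new}). The theorem is therefore recovered in full, and for
large coefficients the factor in front of $\tn{U}$ drops from order
$M^{3/2}$ to order $M$. The version stated in the introduction
of~\cite{BC}, where $\tn{U}$ is replaced by the upper bound in
Lemma~\ref{lem:size} below, follows as well.

The idea is to compare $A$ with a triangular operator. With $P=P_N$ and
$Q=I-P_N$, consider
\begin{equation}\label{eq:path}
A_t=A-t\,QAP=
\begin{pmatrix} PAP & PAQ\\ (1-t)\,QAP & QAQ\end{pmatrix}\,,
\qquad 0\le t\le 1\,.
\end{equation}
The block $QAP$ need not be small. But it enters Lyapunov's equation only
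through its product with $U$, and this product is small, because the
block loses two derivatives while $U$ gains four. Hence no eigenvalue of
$A_t$ reaches the imaginary axis. At $t=1$ the operator is triangular and
$QAQ$ is stable, so only $PAP$ contributes to the index.

Counting eigenvalues by a deformation that avoids the imaginary axis is a
classical device in the inertia theory of matrices; see Ostrowski and
Schneider~\cite{OS}. For parabolic equations, the closest argument known
to us is that of Reinhardt and Mireles James~\cite{RM}. They validate a
Morse index by joining the linearization to a numerically diagonalized
approximation, and control the path by a Neumann series.
See~\cite{BGLV} for a related use of homotopies, and~\cite{BCZ} for
methods based on Gershgorin's theorem. What we add is the choice of the
path in Eq.~(\ref{eq:path}), and the observation that $U$ controls all of
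it. The operator $U$, its splitting in Section~\ref{sec:kernel}, and the
norms are taken from~\cite{BC}, but no result of that paper is used.

\section{Lyapunov's equation and the counting of eigenvalues}
\label{sec:Lyap}

For a bounded self-adjoint operator $U$, {\bf Lyapunov's equation}
$A^*U+UA=I$ can be written as
\begin{equation}\label{eq:Lyap}
2\Re\langle Af,Uf\rangle=\|f\|^2
\qquad\mbox{for all $f$ in the domain of $A$.}
\end{equation}
Since $\langle f,Uf\rangle$ is real, the left hand side vanishes when
$Af=i\omega f$ with $\omega\in\mathbb R$. Thus $A$ has no imaginary
eigenvalues. As is well known in matrix stability theory, the same
reasoning applies to every perturbation of $A$ that keeps the left hand
side positive. We combine it with the following textbook
fact~\cite[Sections III.6 and IV.3]{Kato}.

\begin{theorem}[Continuity of eigenvalues]\label{thm:count}
Let $A$ be closed and $E$ bounded on a Hilbert space. Suppose that for
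every $t\in[0,1]$ the operator $A-tE$ has compact resolvent and has no
eigenvalue on the piecewise smooth simple closed curve $\Gamma$. Then the
total algebraic multiplicity of its eigenvalues inside $\Gamma$ does not
depend on $t$.
\end{theorem}

Indeed, this multiplicity is the rank of the Riesz projection
$\frac1{2\pi i}\oint_\Gamma(\lambda-A+tE)^{-1}\,d\lambda$, which is
norm-continuous in $t$, and projections at distance less than one have
equal rank.

\section{Spaces and norms}
\label{sec:norms}

Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ be the inner product and
norm of $L^2[0,2\pi]$. We write $f=\sum_p\hat f(p)e^{ipx}$, and use the
orthonormal basis $e_p=(2\pi)^{-1/2}e^{ipx}$. Define $D$ by
$De_p=(1+p^4)^{1/4}e_p$, and give the periodic Sobolev space $H^s$ the
norm $\|f\|_{H^s}=\|D^sf\|$. The domain of $A$ is $H^4$. For $g\in H^2$,
a comparison of Fourier multipliers shows that
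\begin{equation}\label{eq:multipliers}
\|g\|,\ \|g'\|,\ \|g''\|\le\|D^2g\|\,,\qquad
\|Qg\|\le N^{-2}\|D^2g\|\,.
\end{equation}

A doubly periodic kernel $F(x,y)$ acts by $Ff(x)=\int F(x,y)f(y)\,dy$,
and has matrix entries $F_{pq}=\langle Fe_q,e_p\rangle$. In terms of
these entries, the Sobolev norms and the auxiliary norm of~\cite{BC} are
\begin{align*}
\|F\|_{\cH^s}^2&=\sum_{p,q}(2+p^4+q^4)^{s/2}|F_{pq}|^2\,,\\
\tn{F}&=\Bigl\|\bigl((2+p^4+q^4)\,|F_{pq}|\bigr)_{p,q}
\Bigr\|_{\ell^2\to\ell^2}\,.
\end{align*}
The matrix in the second line has Hilbert--Schmidt norm $\|F\|_{\cH^4}$,
and it dominates the matrix of $D^4F$ entry by entry. Therefore
\begin{equation}\label{eq:norms}
\|D^4F\|_{L^2\to L^2}\le\tn{F}\le\|F\|_{\cH^4}\,.
\end{equation}

Write $A=-D^4+B$, where $B$ is of second order, and set $E=QAP$. Since
$D$ commutes with $P$, we have $E=QBP$. This is a bounded operator of
finite rank.

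\begin{lemma}[Lower order terms]\label{lem:B}
For $f,g\in H^4$,
$$
|\langle Bf,g\rangle|\le S\,\|f\|\,\|D^2g\|\,,\qquad
|\langle Ef,g\rangle|\le \tfrac12 S\,\|f\|\,\|QD^2g\|\,.
$$
\end{lemma}

\begin{proof}
Let $m\in H^1$. Since $\sum_k(1+k^4)^{-1/2}\le 1+\pi^2/3<2\pi$, Schwarz'
inequality gives $\|m\|_{L^\infty}\le\|m\|_{H^1}$. Multiplication by $m$
has the matrix $\hat m(p-q)$, and at most $|k|$ pairs with
$|p|<N\le|q|$ satisfy $p-q=k$. Hence
$$
\|PmQ\|_{L^2\to L^2}^2\le\sum_{|p|<N\le|q|}|\hat m(p-q)|^2
\le\sum_k|k|\,|\hat m(k)|^2
\le\frac1{2\pi}\|m\|_{H^1}^2\le\frac14\|m\|_{H^1}^2\,.
$$
Integration by parts yields $\langle Bf,g\rangle=\langle f,B^*g\rangle$
and $\langle Ef,g\rangle=\langle f,PB^*Qg\rangle$, where
$$
B^*g=-ag''-bg'-(c-1)g\,.
$$
Now apply the two bounds to $m=a$, $b$, $c-1$, and use
Eq.~(\ref{eq:multipliers}) and the fact that $Q$ commutes with
derivatives.
\end{proof}

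The constant $0.52$ in Eq.~(\ref{eq:S}) originates in the inequality
$\|m\|_{L^\infty}\le0.52\,\|m\|_{H^1}$ from the proof of Lemma~3.1 in the
arXiv version of~\cite{BC}. That inequality contains a numerical slip:
for $m=1+\sqrt2\cos x$ the ratio of the two norms is about $0.62$. We do
not use it. Our proof shows that the main theorem of~\cite{BC} is
nevertheless true with the constant as printed.

\section{The kernel of $U$}
\label{sec:kernel}

This section confirms that $U$ exists and that $1\le\tn{U}<\infty$. For
kernels, Lyapunov's equation reads
\begin{equation}\label{eq:PDE}
\cA^*U(x,y)=\delta(x-y)\,,\qquad \cA^*=A^*_x+A^*_y\,,
\end{equation}
where the subscript names the variable on which an operator acts. When
$B=0$, the solution is $U_0=-\frac12D^{-4}$. Its matrix is diagonal, and
one sees from the definitions that $U_0\in\cH^2$ and $\tn{U_0}=1$.

\begin{lemma}[Existence]\label{lem:U}
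If the spectra of $A$ and $-A^*$ are disjoint, then Eq.~(\ref{eq:PDE})
has a unique weak solution $U\in\cH^2$. It is self-adjoint, it satisfies
Eq.~(\ref{eq:Lyap}), and $U-U_0\in\cH^4$.
\end{lemma}

\begin{proof}
We have $\cA^*=-(D_x^4+D_y^4)+\cB$, where $D_x^4+D_y^4$ maps $\cH^{s+4}$
isometrically onto $\cH^s$, and $\cB=B_x^*+B_y^*$ is bounded from
$\cH^{s+2}$ to $\cH^s$. Thus $\cA^*:\cH^4\to\cH^0$ is Fredholm of index
zero. Moreover, a solution of $\cA^*F=0$ in $\cH^2$ lies in $\cH^4$, then
in $\cH^6$, and so on.

The nullspace of $\cA^*$ is therefore a finite-dimensional space of
smooth functions. It is invariant under $A_x^*$, which commutes with
$\cA^*$. If it were nontrivial, it would contain some $F\ne0$ with
$A_x^*F=\lambda F$, and hence $A_y^*F=-\lambda F$. Freezing one variable
at a time, we would find that $\lambda$ and $-\lambda$ are both
eigenvalues of $A^*$. This contradicts the hypothesis, since
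$\sigma(A^*)=\sigma(A)$ for real coefficients. (This is the usual
argument for Sylvester's equation; compare~\cite{BR}.)

So $\cA^*$ is invertible, and $U=U_0-(\cA^*)^{-1}\cB U_0$ is the only
solution in $\cH^2$. The kernel $\overline{U(y,x)}$ is also a solution,
so $U$ is self-adjoint. Testing Eq.~(\ref{eq:PDE}) against
$\overline{f(x)}f(y)$ gives Eq.~(\ref{eq:Lyap}) for smooth $f$, and by
density for $f\in H^4$.
\end{proof}

\begin{lemma}\label{lem:size}
This solution satisfies $1\le\tn{U}\le1+\|U-U_0\|_{\cH^4}$.
\end{lemma}

\begin{proof}
The upper bound follows from Eq.~(\ref{eq:norms}) and the triangle
inequality. For the lower bound, take $f=e_p$ in Eq.~(\ref{eq:Lyap}):
$$
1=-2(1+p^4)U_{pp}+2\Re\langle Be_p,Ue_p\rangle\,.
$$
The first term on the right is at most $\tn{U}$. The second tends to zero
as $p\to\infty$, because $\|Be_p\|=O(p^2)$, while
$(1+p^4)\|Ue_p\|\le\tn{U}$ by the definition of the norm.
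\end{proof}

\section{Reduction to finite dimensions}
\label{sec:main}

\begin{proposition}[Fourier truncation]\label{prop:main}
Let $A$ be the operator in Eq.~(\ref{eq:A}), suppose that
$\sigma(A)\cap\sigma(-A^*)=\emptyset$, and let $U\in\cH^2$ solve
Eq.~(\ref{eq:PDE}). If $N^2>S\,\tn{U}$, then
$$
\kappa(A)=\kappa(P_NAP_N)\,.
$$
\end{proposition}

\begin{proof}
Let $A_t=A-tE$ for $0\le t\le1$, with domain $H^4$.

\smallskip\noindent
{\em Step 1: $A_t$ has no imaginary eigenvalues.}
Suppose that $A_tf=i\omega f$ with $\omega\in\mathbb R$. Insert
$Af=i\omega f+tEf$ into Eq.~(\ref{eq:Lyap}). By Lemma~\ref{lem:B} and
Eqs.~(\ref{eq:multipliers}) and~(\ref{eq:norms}),
\begin{equation}\label{eq:key}
\|f\|^2=2t\Re\langle Ef,Uf\rangle
\le S\,\|f\|\,\|QD^2Uf\|
\le \frac{S}{N^2}\,\|f\|\,\|D^4Uf\|
\le \frac{S\,\tn{U}}{N^2}\,\|f\|^2\,.
\end{equation}
The hypothesis on $N$ forces $f=0$.

\smallskip\noindent
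{\em Step 2: $\kappa(A)=\kappa(A_1)$.}
Let $A_tf=\lambda f$ with $\|f\|=1$ and $\Re\lambda\ge0$, and put
$r=\|D^2f\|$. By Lemma~\ref{lem:B},
$$
\max\{r^2,|\lambda|\}\le|\lambda+r^2|
=|\langle(B-tE)f,f\rangle|\le2Sr\,,
$$
so $r\le2S$ and $|\lambda|\le4S^2$. As a map from $H^4$ to $L^2$, each
$A_t-z$ is a compact perturbation of the isomorphism $-D^4$, and so is
invertible unless $z$ is an eigenvalue. In particular, $A_t$ is closed
and has compact resolvent. Let $\Gamma$ be the boundary of the half disk
$\{\Re z>0,\ |z|<4S^2+1\}$. This curve encloses exactly the unstable
eigenvalues of $A_t$, and by Step~1 no eigenvalue lies on it.
Theorem~\ref{thm:count} gives the claim.

\smallskip\noindent
{\em Step 3: $\kappa(A_1)=\kappa(PAP)$.}
By Lemma~\ref{lem:size} we have $N^2>S$. For $0\ne g\in QH^4$,
Lemma~\ref{lem:B} and Eq.~(\ref{eq:multipliers}) then give
$$
\Re\langle Ag,g\rangle\le-\|D^2g\|^2+S\,\|g\|\,\|D^2g\|
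\le-(1-SN^{-2})\|D^2g\|^2<0\,.
$$
Hence $QAQ-\lambda$ is injective on $QH^4$ when $\Re\lambda>0$. Since
$QA_1=QAQ$, it follows for such $\lambda$ that
$$
Q(A_1-\lambda)f=0\quad\Longrightarrow\quad Qf=0\,.
$$
By induction along Jordan chains, every generalized eigenvector of $A_1$
for $\lambda$ lies in $\Range P$. On that subspace $A_1$ coincides with
$PAP$. The two operators thus have the same unstable eigenvalues, with
the same algebraic multiplicities.
\end{proof}

\section{Choosing the cutoff}

The proof of the theorem is complete. We close with a supplement: the
same path gives a test for $N$ that involves only finite matrices.
Suppose that a Hermitian matrix $V$ solves $(PAP)^*V+V(PAP)=I$ on
$\Range P$, and put $v=\|D^2V\|_{L^2\to L^2}$. Then Eq.~(\ref{eq:main})
holds as soon as
\begin{equation}\label{eq:test}
N^2>S+\tfrac12S^2v\,.
\end{equation}

Since $N^2>S$, only Step~1 needs a new argument. Let $A_tf=i\omega f$,
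and write $f_1=Pf$, $f_2=Qf$. The first row of Eq.~(\ref{eq:path}) gives
$$
\|f_1\|^2=-2\Re\langle PBQf_2,Vf_1\rangle\le Sv\,\|f_1\|\,\|f_2\|\,,
$$
because the proof of Lemma~\ref{lem:B} is unchanged when $P$ and $Q$ are
interchanged. Pairing the second row with $f_2$ and taking real parts
gives
$$
\|D^2f_2\|^2\le\bigl(S\|f_2\|+\tfrac12S\|f_1\|\bigr)\|D^2f_2\|\,.
$$
Together, these imply
$N^2\|f_2\|\le\|D^2f_2\|\le(S+\frac12S^2v)\|f_2\|$. By
Eq.~(\ref{eq:test}) we have $f_2=0$, and then $f_1=0$.

\end{document}
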